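\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\alph*)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\pref[1]{\widehat{#1}}
\newcommand\id[1]{1_{#1}}

\title[A short proof that $\Omega$ is a test category]
{A short proof that the dendroidal category is a test category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ara, Cisinski and Moerdijk that the
category $\Omega$ of trees is a test category. It rests on the observation
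that a map of trees has a mapping cylinder which is again a tree, obtained by
subdividing the edges of the target. The proof uses no tensor products,
shuffles or normal monomorphisms, and applies equally to planar trees and to
closed trees.
\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's test categories \cite{GrothPS} are small categories whose
presheaves model homotopy types in a canonical way, as simplicial sets do.
Their theory is set out in \cite{Maltsi} and \cite{Cisinski}. Ara, Cisinski
and Moerdijk proved in \cite{ACM} that the category $\Omega$ of trees, on
which dendroidal sets are the presheaves, is a test category. The purpose of
this note is to give a simpler proof of their theorem.

By a criterion of Grothendieck, there are two things to show: that $\Omega$ has
a contractible nerve, and that some separating interval $I$ has an aspherical
product $I \times T$ with every tree $T$. The first point has a short proof
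in \cite[Section~4]{ACM}, which we reproduce in condensed form. The second is
treated indirectly in \cite[Section~5]{ACM}, through the tensor product of
dendroidal sets. The shuffle decomposition of \cite{MoerdWeissInnKan} and a
Mayer--Vietoris argument show that the tensor product of two trees is
aspherical. The compatibility of the tensor product with normal monomorphisms
\cite{HeutsHinichMoerd} and a skeletal induction then make $\Delta_1 \otimes X$
a cylinder for every normal $X$. Finally, a lifting argument with this
cylinder shows that the subobject classifier is a suitable interval.

We replace all of these steps by one construction. Given a map of trees
$f : S \to T$, subdivide each edge $e$ of $T$ into a string consisting of the
edges of $f^{-1}(e)$ followed by $e$ itself. The resulting tree $M(f)$
receives maps
\[ S \longrightarrow M(f) \longleftarrow T, \]
and its set of edges is the \emph{disjoint union} of those of $S$ and of $T$.
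Now let $J$ be the interval which assigns to a tree the set of all colourings
of its edges by $0$ and $1$. A colouring of $S$ extends to $M(f)$ by giving
the edges of $T$ the colour $0$, and the zigzag above then contracts the
category of elements of $J \times T$.

Zigzags of this shape are the \emph{d\'ecalages} of Cisinski and Maltsiniotis
\cite{CisMaltsiTheta}, who used them for Joyal's category $\Theta$; Ara
\cite[Proposition~4.12]{AraThtld} combines them with separating intervals.
These criteria produce \emph{strict} test categories, and so do not apply to
$\Omega$, which is not strict \cite[Section~5]{ACM}. The point here is to
construct a d\'ecalage over each tree $T$ separately. To our knowledge, the
trees $M(f)$ have not been used for this purpose before.

The note is organised as follows. Section~\ref{sec:test} states Grothendieck's
criterion, which is the only result about test categories used in the proof.
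Section~\ref{sec:trees} recalls the definition of $\Omega$ and describes the
maps into a subdivided tree. Section~\ref{sec:asph} deals with the nerve of
$\Omega$. In Section~\ref{sec:main} we construct $M(f)$, prove the theorem, and
treat planar and closed trees. The comparison with the operadic model
structure in \cite[Section~6]{ACM} is an application of the theorem, and we do
not revisit it.

\section{Recollections on test categories}\label{sec:test}

We begin by fixing the terminology, for which our reference is \cite{Maltsi}.

\begin{paragr}
Call a functor between small categories a \emph{weak equivalence} if it
induces a weak homotopy equivalence of nerves, and call a small category
\emph{aspherical} if its nerve is weakly contractible. For a small category
$A$, we write $\pref{A}$ for its category of presheaves, $\ast$ for the
terminal presheaf, and $A/X$ for the category of elements of a presheaf~$X$.
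Objects of $A$ are identified with the presheaves they represent.

The functor $X \mapsto A/X$, from $\pref{A}$ to small categories, has a right
adjoint. One calls $A$ a \emph{weak test category} if all the components of
the counit of this adjunction are weak equivalences, a \emph{local test
category} if all its slices $A/a$ are weak test categories, and a \emph{test
category} if both conditions hold.
\end{paragr}

\begin{thm}[Grothendieck]\label{thm:criterion}
Let $A$ be an aspherical small category. Suppose that there is a monomorphism
$\ast \amalg \ast \to I$ in $\pref{A}$ such that the category $A/(I \times a)$
is aspherical for every object $a$ of $A$. Then $A$ is a test category.
\end{thm}

\begin{proof}
The hypothesis on $I$ says that it is a locally aspherical separating interval,
so $A$ is a local test category by \cite[Theorem~1.5.6]{Maltsi}. An aspherical
local test category is a test category by \cite[Remark~1.5.4]{Maltsi}.
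\end{proof}

Both asphericity conditions will be verified in the same way.

\begin{paragr}\label{paragr:decalage}
Following \cite[paragraph~3.1]{CisMaltsiTheta}, a \emph{d\'ecalage} on a small
category $C$ consists of an endofunctor $D$, an object $c_0$, and maps
\[ c \longrightarrow D(c) \longleftarrow c_0 \]
which are natural in the object $c$ of $C$. Natural transformations induce
homotopies on nerves, so a d\'ecalage connects the identity of the nerve of $C$
to a constant map. Hence \emph{a category admitting a d\'ecalage is aspherical}.
\end{paragr}

\section{Trees and their subdivisions}\label{sec:trees}

In this section, we recall the category $\Omega$ of Moerdijk and Weiss
\cite[Section~3]{MoerdWeissDendSets} and prove two elementary lemmas about its
morphisms.

\begin{paragr}
Trees are finite, rooted and non-planar, and are drawn with the root edge at
the bottom. Each vertex has one output edge and $n \ge 0$ input edges. A
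\emph{leaf} is an edge with no vertex on top of it; thus the output of a
nullary vertex is not a leaf. We write $\eta$ for the tree with one edge and
no vertex, and $C_0$ for the tree with one edge and a nullary vertex on top of
it.

The set $E(T)$ of edges of a tree $T$ is non-empty. We order it by putting
$x \le y$ when $y$ lies on the path from $x$ to the root. A \emph{subtree} of
$T$ is a non-empty connected part of $T$ which contains, with each of its
vertices, all the adjacent edges. For instance, given pairwise incomparable
edges of $T$, we may \emph{prune} $T$ at these edges, that is, delete all the
vertices and edges strictly above them. This gives a subtree whose leaves are
the given edges, together with the leaves of $T$ that were not deleted.
\end{paragr}

\begin{paragr}\label{paragr:Omega}
A tree $T$ freely generates a symmetric coloured operad, with the edges as
colours and the vertices as generators. This operad has exactly one operation
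with inputs $x_1, \dots, x_n$ and output $y$ if the $x_i$ are distinct and are
the leaves of a subtree with root $y$, and it has none otherwise. In the first
case, we say that $(x_1, \dots, x_n; y)$ is an \emph{operation} of $T$.

The category $\Omega$ has trees as objects and maps between these operads as
morphisms. By freeness and by the uniqueness of operations, \emph{a morphism
$S \to T$ is the same thing as a function $f : E(S) \to E(T)$ such that
$(f(x_1), \dots, f(x_n); f(y))$ is an operation of $T$ for every vertex
$(x_1, \dots, x_n; y)$ of $S$}. Such a function sends every operation to an
operation. Note that the commutativity of a diagram in $\Omega$, and hence
any functoriality or naturality statement, can be checked on edges. As usual,
we do not distinguish $\Omega$ from an equivalent small category.
\end{paragr}

\begin{lemma}\label{lemma:fibres}
A morphism $f : S \to T$ of $\Omega$ is order-preserving on edges, and each
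fibre $f^{-1}(e)$ is a linearly ordered, possibly empty, subset of $E(S)$.
\end{lemma}

\begin{proof}
If $x$ is an input of a vertex with output $y$, then $f(x)$ is a leaf of a
subtree with root $f(y)$, so $f(x) \le f(y)$. This gives the first assertion.
If $x$ and $x'$ are incomparable, pruning $S$ at $x$ and $x'$ gives an
operation having both among its inputs. Its image is an operation of $T$, and
so has distinct inputs. Hence $f(x) \neq f(x')$.
\end{proof}

\begin{paragr}
Let $T$ be a tree and choose a non-empty finite linear order $K_e$ for each
edge $e$ of $T$. By inserting unary vertices, replace each edge $e$ by a string
of edges indexed by $K_e$, with the greatest element nearest to the root. We
call the resulting tree $T'$ a \emph{subdivision} of $T$. The function sending
$K_e$ to $e$ is a morphism $p : T' \to T$, since it takes the inserted vertices
to identities and the other vertices to themselves. (Such morphisms are known
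as degeneracies.)
\end{paragr}

\begin{lemma}\label{lemma:lift}
Let $p : T' \to T$ be a subdivision and let $f : S \to T$ be a morphism of
$\Omega$. Suppose that a function $g : E(S) \to E(T')$ satisfies $pg = f$ and
is order-preserving on each fibre of $f$. Then $g$ is a morphism $S \to T'$.
\end{lemma}

\begin{proof}
Let $(x_1, \dots, x_n; y)$ be a vertex of $S$, and let $U$ be the subtree of
$T$ with leaves $f(x_1), \dots, f(x_n)$ and root $f(y)$. We need a subtree of
$T'$ with leaves $g(x_1), \dots, g(x_n)$ and root $g(y)$.

If $U$ has no vertex, then $n = 1$ and $f(x_1) = f(y)$. So $g(x_1) \le g(y)$
in the string $K_{f(y)}$, and we take the part of this string running from
$g(x_1)$ to $g(y)$.

If $U$ has a vertex, then the edges $f(x_1), \dots, f(x_n), f(y)$ are distinct.
Consider the subtree of $T'$ obtained by subdividing $U$. Shorten each string
$K_{f(x_i)}$ from above until $g(x_i)$ is a leaf, and shorten $K_{f(y)}$ from
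below until $g(y)$ is the root. As these $n + 1$ strings are distinct, this
gives the required subtree.
\end{proof}

\section{The nerve of $\Omega$ is contractible}\label{sec:asph}

The argument of this section is due to Ara, Cisinski and Moerdijk
\cite[Section~4]{ACM}. We merely compose their closure functor with their
d\'ecalage of closed trees.

\begin{prop}\label{prop:asph}
The category $\Omega$ admits a d\'ecalage, and is therefore aspherical.
\end{prop}

\begin{proof}
For a tree $T$, let $T^+$ be obtained by putting a nullary vertex on top of
each leaf and attaching below the root a unary vertex with a new output edge
$\omega$. Since $T^+$ has no leaves, each of its edges $e$ gives two
operations: $(\,; e)$, from the subtree formed by $e$ and everything above it,
and $(e; \omega)$, from pruning at $e$.

Given $f : S \to T$, extend it to a function $f^+ : E(S^+) \to E(T^+)$ by
$f^+(\omega) = \omega$. The vertices of $S$ go to operations of the subtree $T$
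of $T^+$, and the new vertices go to operations of the two kinds just
described. So $f^+$ is a morphism, and $T \mapsto T^+$ is a functor. The
inclusion of $T$ and the operation $(\,; \omega)$ define morphisms
\[ T \longrightarrow T^+ \longleftarrow C_0, \]
which are natural in $T$ by the definition of $f^+$.
\end{proof}

\section{Mapping cylinders show that $\Omega$ is a test category}
\label{sec:main}

We now come to the construction announced in the introduction.

\begin{paragr}\label{paragr:cylinder}
Let $f : S \to T$ be a morphism of $\Omega$. For each edge $e$ of $T$, put
\[ K_e = f^{-1}(e) \amalg \{e\}, \]
where $f^{-1}(e)$ is ordered as in $S$ and $e$ is added as a greatest element.
This is a non-empty linear order by Lemma~\ref{lemma:fibres}. The
\emph{mapping cylinder} of $f$ is the corresponding subdivision
$p_f : M(f) \to T$. Thus
\[
  E(M(f)) = E(S) \amalg E(T) \qquad\text{and}\qquad p_f = (f, \id{T}).
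\]
The inclusions of the two summands lift $f$ and $\id{T}$ along $p_f$, and are
order-preserving on fibres. By Lemma~\ref{lemma:lift}, they are morphisms
\[ S \xrightarrow{\ i_f\ } M(f) \xleftarrow{\ j_f\ } T \]
over $T$.

Next, let $f' : S' \to T$ and $g : S \to S'$ be morphisms with $f'g = f$. The
function
\[ M(g) = g \amalg \id{T} : E(S) \amalg E(T) \longrightarrow E(S') \amalg E(T) \]
lifts $p_f$ along $p_{f'}$. It is order-preserving on each fibre $K_e$ of
$p_f$, because $g$ is order-preserving and $e$ is sent to the greatest element.
By Lemma~\ref{lemma:lift} again, it is a morphism $M(f) \to M(f')$ over $T$.
The formula for $M(g)$ shows that $M$ is an endofunctor of $\Omega/T$, and that
\[ M(g)\, i_f = i_{f'}\, g \qquad\text{and}\qquad M(g)\, j_f = j_{f'}. \]
\end{paragr}

\begin{ex}
For $T = \eta$, the category $\Omega/T$ is equivalent to the simplex category,
and $M$ is the classical d\'ecalage $\Delta_n \mapsto \Delta_{n+1}$. Here is a
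non-linear example, in which $f(x) = f(y) = b$ and $f(z) = a$:
\[
S = \,
\begin{tikzpicture}[scale=.55, baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]
\draw (0,0) -- node[left]{$z$} (0,1) -- node[left]{$y$} (0,2)
  -- node[left]{$x$} (0,3);
\fill (0,1) circle (3pt);
\fill (0,2) circle (3pt);
\end{tikzpicture}
\qquad\qquad
M(f) = \,
\begin{tikzpicture}[scale=.55, baseline=(current bounding box.center),
  every node/.style={font=\scriptsize}]
\draw (0,0) -- node[left]{$a$} (0,1) -- node[left]{$z$} (0,2)
  -- node[below left]{$b$} (-1,3) -- node[left]{$y$} (-1,4)
  -- node[left]{$x$} (-1,5);
\draw (0,2) -- node[below right]{$c$} (1,3);
\fill (0,1) circle (3pt);
\fill (0,2) circle (3pt);
\fill (-1,3) circle (3pt);
\fill (-1,4) circle (3pt);
\fill (1,3) circle (3pt);
\end{tikzpicture}
\qquad\qquad
T = \,
\begin{tikzpicture}[scale=.55, baseline=(current bounding box.center),
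  every node/.style={font=\scriptsize}]
\draw (0,0) -- node[left]{$a$} (0,1) -- node[below left]{$b$} (-1,2);
\draw (0,1) -- node[below right]{$c$} (1,2);
\fill (0,1) circle (3pt);
\fill (1,2) circle (3pt);
\end{tikzpicture}
\]
\end{ex}

\begin{thm}\label{thm:main}
The dendroidal category $\Omega$ is a test category.
\end{thm}

\begin{proof}
Let $J$ be the presheaf sending a tree $S$ to the set of all functions
$E(S) \to \{0, 1\}$. Since $E(S)$ is never empty, the two constant functions
define a monomorphism $\ast \amalg \ast \to J$. By Theorem~\ref{thm:criterion}
and Proposition~\ref{prop:asph}, it remains to prove that
$\Omega/(J \times T)$ is aspherical for every tree $T$.

An object of this category is a triple $(S, f, c)$, where $f : S \to T$ is a
morphism and $c : E(S) \to \{0, 1\}$ is any function. A map
$(S, f, c) \to (S', f', c')$ is a morphism $g : S \to S'$ with $f'g = f$ and
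$c'g = c$. Extend $c$ to a function $\bar c$ on
$E(M(f)) = E(S) \amalg E(T)$ by giving it the value $0$ on $E(T)$. For $g$ as
above, $M(g) = g \amalg \id{T}$ is compatible with these extensions. So
$(S, f, c) \mapsto (M(f), p_f, \bar c)$ is an endofunctor of
$\Omega/(J \times T)$, and by~\ref{paragr:cylinder} the maps
\[
  (S, f, c) \xrightarrow{\ i_f\ } (M(f), p_f, \bar c)
  \xleftarrow{\ j_f\ } (T, \id{T}, 0)
\]
are natural in $(S, f, c)$. This is a d\'ecalage, and the result follows
from~\ref{paragr:decalage}.
\end{proof}

As in \cite{ACM}, one obtains a model for spaces from Cisinski's general
theory.

\begin{coro}
Dendroidal sets form a proper combinatorial model category in which the
cofibrations are the monomorphisms, and $X \to Y$ is a weak equivalence exactly
when $\Omega/X \to \Omega/Y$ is one. The functor sending $X$ to the nerve of
$\Omega/X$ is a left Quillen equivalence to simplicial sets with the
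Kan--Quillen model structure.
\end{coro}

\begin{proof}
These assertions hold with any test category in place of $\Omega$, by
\cite[4.2.18, 4.2.19, 4.2.26, 4.2.27 and 4.3.22]{Cisinski}.
\end{proof}

We end with the variants of $\Omega$ considered in \cite{ACM}. A tree is
\emph{closed} if it has no leaves. A test category $A$ is \emph{strict} if
$A/(a \times b)$ is aspherical for all objects $a$ and $b$ of $A$ (see
\cite[Section~1.6]{Maltsi}).

\begin{prop}
The category of planar trees, defined using non-symmetric operads, is a test
category. The full subcategories of closed trees, in $\Omega$ and in the
category of planar trees, are strict test categories.
\end{prop}

\begin{proof}
For planar trees, the description in~\ref{paragr:Omega} holds with the leaves
of a subtree listed from left to right. All our constructions inherit planar
structures, and subdividing or shortening strings does not change the order of
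the leaves. So the proofs above apply as they stand.

The trees $C_0$ and $T^+$ are closed, and $M(f)$ is closed whenever the target
of $f$ is. Hence, in both the planar and the non-planar case, the d\'ecalages of
Proposition~\ref{prop:asph} and Theorem~\ref{thm:main} restrict to the category
$A$ of closed trees, which is therefore a test category.

For strictness, let $f : S \to T$ be a morphism of $A$ and let $r_S$, $r_T$ be
the roots. Pruning $T$ at $f(r_S)$ shows that $(f(r_S); r_T)$ is an operation.
So $f$ extends to a morphism $\tilde f : S^+ \to T$ with
$\tilde f(\omega) = r_T$, and this extension is natural in the object $(S, f)$
of $A/T$. For closed trees $T_1$ and $T_2$, the maps
\[
  (S, f_1, f_2) \longrightarrow (S^+, \tilde f_1, \tilde f_2)
  \longleftarrow (C_0, r_{T_1}, r_{T_2})
\]
then form a d\'ecalage on $A/(T_1 \times T_2)$.
\end{proof}

\end{document}
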